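\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\la}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\minv}{\mathcal M_{\mathrm{inv}}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{\bf The Gibbs variational principle for $P(\phi)_2$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
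\maketitle

\begin{abstract}
We consider Euclidean $P(\phi)_2$ fields on the plane, with any number of components and any coercive polynomial interaction of degree at least four. Guerra, Rosen and Simon described equilibrium for such fields in two ways, by DLR equations and by a variational equality. We prove that both descriptions select the same translation invariant states. More precisely, the relative entropy density of any translation invariant state with respect to any Gibbs state exists and equals the excess free energy. We assume neither temperedness nor weak coupling, and we use no ferromagnetic correlation inequality. The main step is a finite-volume entropy inequality which is uniform in the boundary condition. It also gives a Harnack inequality, a perimeter bound on the relative entropy of two Gibbs states, and a large deviation principle in every Gibbs state.
\end{abstract}

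\section{Introduction}

An equilibrium state of a lattice system can be defined locally, through its conditional probabilities, or globally, as a minimizer of the free energy per site. By the theorem of Dobrushin \cite{D} and Lanford and Ruelle \cite{LR}, the two definitions agree for translation invariant states of bounded spins. This theorem identifies the coexistence of phases with a corner of the pressure, and it underlies the theory of large deviations for Gibbs measures. For unbounded spins, a boundary condition can be large enough to change the bulk free energy. The theory is then developed for tempered states \cite{LP,Ku}; see \cite{PV} for recent results on the admissible growth.

Guerra, Rosen and Simon (1975) carried both definitions over to the Euclidean $P(\phi)_2$ field. In \cite{GRS1} they wrote down its DLR equations. They also constructed an entropy density for ``weakly tempered'' states, whose local densities obey $L^p$ bounds, and showed that entropy minus energy is at most the pressure of \cite{Gu}. In \cite{GRS2} they showed that the supremum equals the pressure, and that the classical boundary conditions all give the same pressure. Fr\"ohlich and Simon \cite{FS} constructed particular states which attain the supremum. Gielerak \cite{Gi} studied the independence of the pressure from boundary conditions sampled from a tempered Gibbs measure. More recently, Barashkov and Gubinelli \cite{BG2} described infinite-volume limits by a stochastic Euler--Lagrange equation. They obtained a variational characterization, by a stochastic control problem, for the exponential interaction, and pointed out that it is lacking for $P(\phi)_2$.

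These works leave open the counterpart of the Dobrushin--Lanford--Ruelle theorem: are the translation invariant solutions of the DLR equations exactly the states which satisfy the variational equality? We know of no earlier proof. There are two difficulties. The field is a distribution and the Wick ordered energy is unbounded in both directions, so one cannot change a boundary condition by cutting and pasting configurations. Moreover, the DLR equations contain no integrability condition. It is not clear in advance that a solution has finite entropy in a unit square.

In this paper we prove the equivalence for every coercive polynomial of degree at least four. For every Gibbs state $\nu$, translation invariant or not, and every translation invariant state $\mu$, we show that the relative entropy density exists and that
\[
h(\mu|\nu)=f(\mu)+p,
\]
where $f$ is the free energy density and $p$ the pressure. This quantity vanishes exactly when $\mu$ is a Gibbs state. The proof gives more in finite volume. Any two Gibbs states have relative entropy at most $CL$ in a square of side $L$. The local densities of any Gibbs state have moments of all orders, with bounds exponential in the area. Temperedness is therefore a consequence of the DLR equations.

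To change a boundary condition, we use Talagrand's transport inequality \cite{T} to write two fields as the same free field plus two random functions in $H^1$. We then interpolate between these functions across a frame of width one. If the coupling is nearly optimal, the random function belonging to a Gibbs state satisfies a Caccioppoli inequality. The growth of $P$ turns this into a bound which does not involve the boundary condition. Bounds with this last feature are known for the stochastic quantization equation \cite{MW}; our argument uses no dynamics.

Section 2 fixes the setting. In Section 3 we construct the free energy of an arbitrary translation invariant state and show that its minimizers are Gibbs states. Section 4 contains the finite-volume inequality and the converse. Section 5 treats large deviations, derivatives of the pressure, and the Gaussian case.

\section{Preliminaries}

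\subsection{Configuration space and free field}

We refer to \cite{S,Bo} for the standard facts in this subsection and the next. Fix $N\ge1$. Let $\HH=H^1(\R^2,\R^N)$, with inner product $\langle\cdot,\cdot\rangle$ and
\[
\|u\|_A^2=\int_A\bigl(|\nabla u|^2+|u|^2\bigr),\qquad \|u\|=\|u\|_{\R^2}.
\]
The free field $\mu_0$ is the centered Gaussian measure on $\mathcal S'(\R^2,\R^N)$ with covariance $(1-\Delta)^{-1}$. Any other positive mass reduces to this one by scaling. Its Cameron--Martin space is $\HH$, and we write $\langle\phi,u\rangle=\phi((1-\Delta)u)$. A probability measure, or a random field, is called \emph{a.c.} if it, or its law, is absolutely continuous with respect to $\mu_0$.

For an open set $O$, let $\HH_O$ be the closure of $C_c^\infty(O,\R^N)$ in $\HH$. For a closed set $K$, let $Q_K$ be the orthogonal projection onto $\HH_{K^c}^\perp$. The $\sigma$-field $\Sigma_K$ is generated by the variables $\langle\phi,Q_Ku\rangle$ and the $\mu_0$-null sets. Two a.c.\ fields which coincide on a neighborhood of $K$ have the same law on $\Sigma_K$. A function is \emph{local} if it is $\Sigma_K$-measurable for some compact $K$. Translations $\tau_x$, $x\in\R^2$, act so that $F\circ\tau_x$ is $\Sigma_{K+x}$-measurable when $F$ is $\Sigma_K$-measurable.

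Squares are closed and parallel to the axes, $\la_L=[-L,L]^2$, and $|A|$ is the area of $A$. The letters $L$ and $M$ denote positive integers. A square $\la$ with interior $\la^\circ$ gives decompositions
\[
\HH=\HH_{\la^\circ}\oplus Q_{\partial\la}\HH\oplus\HH_{\la^c},
\qquad \phi=\phi^{\ins}+\phi^\partial+\phi^{\out}.
\]
The three components of $\phi$ are defined on a linear space of full measure containing $\HH$. They are linear, agree with the orthogonal projections on $\HH$, and are independent under $\mu_0$. The $\sigma$-field $\Sigma_{\partial\la}$ is generated by $\phi^\partial$, $\Sigma_\la$ by $(\phi^{\ins},\phi^\partial)$, and $\Sigma_{(\la^\circ)^c}$ by $(\phi^\partial,\phi^{\out})$. This is the Markov property. We denote the law of $\phi^{\ins}$ by $\mu_0^{\ins}$, and note that $\|u^{\ins}\|\le\|u\|_\la$ for $u\in\HH$.

As in \cite{GRS1}, a \emph{state} $\mu$ is a family of a.c.\ probability measures $\mu_K$, $K$ compact, such that $\mu_K$ has a $\Sigma_K$-measurable density and $\mu_{K'}=\mu_K$ on $\Sigma_K$ for $K\subset K'$. Every probability measure on distributions which is locally absolutely continuous with respect to $\mu_0$ defines a state. The set of states invariant under all translations is denoted by $\minv$. States converge \emph{locally} if their expectations of bounded local functions converge.

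\subsection{Interaction and Gibbs states}

Throughout, $P:\R^N\to\R$ is a polynomial of degree $n$, and
\begin{equation}\label{P}
n\ge4,\qquad P(z)\ge c|z|^n-C .
\end{equation}
For $N=1$ this covers all polynomials of degree at least four which are bounded below. The letters $c,C$ denote positive constants which depend only on $P$ and on their subscripts. All of them can be chosen uniformly when the coefficients of degree less than $n$ range over a bounded set.

Let $\phi_\delta$ be the convolution of $\phi$ with a smooth, nonnegative, compactly supported mollifier at scale $\delta$. For a bounded measurable $w$ of compact support, put
\[
U(w)=\lim_{\delta\to0}\int w(x)\,\wick{P(\phi_\delta(x))}\,dx\qquad\text{in }L^2(\mu_0),
\]
with Wick ordering relative to $\mu_0$. For $w$ supported in a fixed square, $w\mapsto U(w)$ is linear and continuous from $L^2$ to $L^2(\mu_0)$. We write $U_A=U(1_A)$; this variable is $\Sigma_{\overline A}$-measurable. By Nelson's bound, which we recover in \eqref{nelson}, $e^{-U_\la}$ has moments of all orders. Define
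\[
Z_L=\mu_0(e^{-U_{\la_L}}),\qquad \lambda_L=Z_L^{-1}e^{-U_{\la_L}}\mu_0,
\]
\[
\gamma_\la(d\xi\,|\,\phi^\partial)=\frac{e^{-U_\la(\xi+\phi^\partial)}}{Z_\la(\phi^\partial)}\,\mu_0^{\ins}(d\xi),
\]
where $Z_\la(\phi^\partial)$ makes the last measure a probability. Jensen's inequality gives $\log Z_L\ge-C|\la_L|$.

\begin{definition}
A state $\nu$ is \emph{Gibbs in the square $\la$} if, under $\nu_\la$, the conditional law of $\phi^{\ins}$ given $\phi^\partial$ is $\gamma_\la(\cdot|\phi^\partial)$. Equivalently, $\nu_\la$ has density $e^{-U_\la}\psi$ with $\psi$ measurable for $\Sigma_{\partial\la}$. It is a \emph{Gibbs state} if it is Gibbs in every square.
\end{definition}

For example, $\lambda_L$ is Gibbs in $\la_L$. If $\nu$ is Gibbs in $\la$ and $O\subset\la$ is open, the density of $\nu_\la$ is $e^{-U_O}$ times a $\Sigma_{O^c}$-measurable function. Thus the definition is equivalent to the usual DLR equations. In particular, for a square $D\subset\la$, the conditional law under $\nu_\la$ of the inner component in $D$, given $\Sigma_{(D^\circ)^c}$, is $\gamma_D$.

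\subsection{Relative entropy and variational principle}

We write $H(\rho|\sigma)$ for relative entropy. We freely use its convexity, its lower semicontinuity, the chain rule, and the entropy inequality
\[
\rho(F)\le H(\rho|\sigma)+\log\sigma(e^F).
\]
For states, put $H_K(\mu|\nu)=H(\mu_K|\nu_K)$. The second argument is omitted when it is $\mu_0$. The \emph{relative entropy density} is
\[
h(\mu|\nu)=\lim_{L\to\infty}\frac{H_{\la_L}(\mu|\nu)}{|\la_L|}\in[0,\infty],
\]
if the limit exists. We use the three-part formulation of \cite{KLR}.

\begin{definition}\label{VP}
The \emph{variational principle} holds for a Gibbs state $\nu$ if every $\mu\in\minv$ has the following properties.
\begin{description}
\item[(0)] The density $h(\mu|\nu)$ exists.
\item[(1)] (First part.) If $\mu$ is a Gibbs state, the density vanishes.
\item[(2)] (Second part.) If the density vanishes, $\mu$ is a Gibbs state.
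\end{description}
\end{definition}

Fix a square $\la$. Let $\phi$ be an a.c.\ random field, $\GG$ a $\sigma$-field for which $\phi^\partial$ is measurable, and $\kappa$ the conditional law of $\phi^{\ins}$ given $\GG$. Put
\[
S_\la(\phi|\GG)=\E H(\kappa|\mu_0^{\ins}),\qquad
d_\la(\phi|\GG)=\E H\bigl(\kappa\,\big|\,\gamma_\la(\cdot|\phi^\partial)\bigr).
\]
By convexity, both increase with $\GG$. If $\phi$ has law $\rho$ on $\Sigma_\la$ and $\GG=\sigma(\phi^\partial)$, we write $S_\la(\rho)$ and $d_\la(\rho)$. Then $H_\la(\rho)=H_{\partial\la}(\rho)+S_\la(\rho)$. The \emph{deficit} $d_\la(\rho)$ vanishes exactly when $\rho$ is Gibbs in $\la$. Its superadditivity, item 3 below, is familiar on the lattice; see \cite[Chapter 15]{G} and \cite{LT}.

\begin{lemma}\label{deficit}
Let $\rho$ be a state and $\la$ a square.
\begin{enumerate}
\item If $\nu$ is Gibbs in $\la$, then $H_\la(\rho|\nu)=H_{\partial\la}(\rho|\nu)+d_\la(\rho)$.
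\item If $\phi$ has law $\rho_\la$ and is decomposed with respect to a square $D\subset\la$, then $d_D(\phi|\phi^\partial,\phi^{\out})\le d_\la(\rho)$.
\item If the squares $D_1,\dots,D_k\subset\la$ have disjoint interiors, then $\sum_i d_{D_i}(\rho)\le d_\la(\rho)$.
\item Suppose that $S_\la(\phi|\GG)$, $\E|U_\la(\phi)|$ and the entropy $H_{\partial\la}$ of the law of $\phi$ are finite. Then, with all terms finite,
\begin{equation}\label{gibbsid}
d_\la(\phi|\GG)=S_\la(\phi|\GG)+\E U_\la(\phi)+\E\log Z_\la(\phi^\partial).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is the chain rule. Put
\begin{equation}\label{psi}
\psi=\frac1{Z_\la(\phi^\partial)}\frac{d\rho_{\partial\la}}{d\mu_0},\qquad \nu=e^{-U_\la}\psi\,\mu_0 .
\end{equation}
Then $\nu$ is Gibbs in $\la$ and $H(\rho_\la|\nu)=d_\la(\rho)$. Conditioning on $\Sigma_{(D^\circ)^c}$ gives item 2.

For item 3, let $\mathcal A_i=\Sigma_{D_1}\vee\dots\vee\Sigma_{D_i}$ and $\mathcal B_i=\mathcal A_{i-1}\vee\Sigma_{\partial D_i}$. Since $\mathcal B_i\subset\Sigma_{(D_i^\circ)^c}$, the entropy of $\rho_\la$ relative to $\nu$ increases from $\mathcal B_i$ to $\mathcal A_i$ by $d_{D_i}(\phi|\mathcal B_i)\ge d_{D_i}(\rho)$. Sum over $i$.

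Identity \eqref{gibbsid} holds before taking the expectation over $\GG$, by the definition of $\gamma_\la$. Its left side is nonnegative, so the negative part of $\log Z_\la(\phi^\partial)$ is integrable. The positive part is integrable by the entropy inequality.
\end{proof}

\section{Free energy and second part of the variational principle}

\subsection{Results}

The capacity of a square $K$ is
\[
\capa(K)=\inf\bigl\{\|\chi\|^2:\ \chi\in C_c^\infty(\R^2,\R),\ \chi=1\text{ near }K\bigr\}.
\]
Clearly $|\la_L|\le\capa(\la_L)\le|\la_L|+CL$. For a bounded local function $g$, put
\[
G_L=\int_{\la_L}g\circ\tau_x\,dx,\qquad Z_L(g)=\mu_0\bigl(e^{G_L-U_{\la_L}}\bigr).
\]

\begin{theorem}\label{thermo}
\begin{enumerate}
\item For every $\mu\in\minv$,
\[
s(\mu):=\lim_{L\to\infty}\frac{H_{\la_L}(\mu)}{|\la_L|}=\sup_{K\ \mathrm{square}}\frac{H_K(\mu)}{\capa(K)} .
\]
If $s(\mu)<\infty$, then $e(\mu):=\mu(U_{\la_{1/2}})$ is defined in $(-\infty,\infty]$.
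\item Put $f=s+e$ where $s<\infty$, and $f=\infty$ elsewhere. Then $f$ is convex. Every sequence $\mu^j\in\minv$ with $\sup_jf(\mu^j)<\infty$ has a subsequence converging locally to some $\mu\in\minv$ with $f(\mu)\le\liminf_j f(\mu^j)$.
\item For every bounded local $g$,
\[
p(g):=\lim_{L\to\infty}\frac{\log Z_L(g)}{|\la_L|}=\max_{\mu\in\minv}\bigl(\mu(g)-f(\mu)\bigr).
\]
\end{enumerate}
\end{theorem}

We write $p=p(0)$. The \emph{variational equality} for $\mu$ reads $f(\mu)=-p$.

\begin{theorem}\label{second}
For every $\mu\in\minv$ and every square $\la$,
\[
d_\la(\mu)\le|\la|\,\bigl(f(\mu)+p\bigr).
\]
Hence every state satisfying the variational equality is a Gibbs state, and translation invariant Gibbs states exist.
\end{theorem}

\begin{remark}
The entropy density of \cite{GRS1} is $-s$. For $N=1$ and $g=0$, the formula for the pressure is due to \cite{Gu,GRS1,GRS2,FS}. We prove Theorem \ref{thermo} in full because we need it on all of $\minv$.
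\end{remark}

\subsection{Proofs}

We start with three lemmas, which are used again in Section 4.

A \emph{representation} of an a.c.\ measure $\rho$ is a pair $(W,Y)$ such that $W$ has law $\mu_0$, $Y$ takes values in $\HH$, $\E\|Y\|^2<\infty$, and $W+Y$ has law $\rho$. It is \emph{good} if $\E\|Y\|^2$ is within $1$ of its infimum over all representations of $\rho$.

\begin{lemma}\label{transport}
If $H(\rho)<\infty$, then $\rho$ has a representation with $\E\|Y\|^2\le2H(\rho)$. If $(W,Y)$ is good and $\phi=W+Y$, then for every square $D$,
\begin{equation}\label{localT}
\E\|Y^{\ins}\|^2\le2S_D(\phi|\phi^\partial,\phi^{\out})+1 .
\end{equation}
\end{lemma}

\begin{proof}
We use Talagrand's inequality \cite{T} in the following form. Let $\kappa$ be absolutely continuous with respect to the standard Gaussian measure $\Gamma$ on $\R^{\mathbb N}$. Let $T_\kappa$ transform each coordinate monotonically, given the preceding ones, into a standard normal variable. Then $T_\kappa$ maps $\kappa$ to $\Gamma$, it is jointly measurable in $\kappa$ and its argument, and
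\[
\int\|T_\kappa\xi-\xi\|_{\ell^2}^2\,\kappa(d\xi)\le2H(\kappa|\Gamma).
\]
In the coordinates of an orthonormal basis of $\HH$, this is the first claim.

Now use a basis of $\HH_{D^\circ}$, and let $\kappa$ be the conditional law of $\phi^{\ins}$ given $(\phi^\partial,\phi^{\out})$. Given $(W,Y)$, sample $\xi$ from $\kappa$. Then $T_\kappa\xi+W^\partial+W^{\out}$ has law $\mu_0$, and $\xi+\phi^\partial+\phi^{\out}$ has law $\rho$. The squared norm of their difference has mean at most $2S_D(\phi|\phi^\partial,\phi^{\out})+\E\|Y-Y^{\ins}\|^2$. Since $(W,Y)$ is good, this is at least $\E\|Y\|^2-1$.
\end{proof}

A \emph{block} is a square of side at least one, or a frame $\la_{r'}\setminus\la_r^\circ$ with $r'\ge r+1$. For $u\in\HH$, put
\[
\EE_B(u)=\int_B\bigl(|\nabla u|^2+|u|^n\bigr),
\]
so that $\|u\|_B^2\le\EE_B(u)+|B|$. Estimates like the next one are basic to the method of \cite{BG1}. We need a version with sharp cutoffs.

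\begin{lemma}\label{energy}
Let $\eps>0$, let $B$ be a block and $A\subset B$ a Borel set. There is a function $X\ge0$ with $\mu_0(X)\le C_\eps|B|$ such that, for every representation $(W,Y)$ of an a.c.\ measure, almost surely
\begin{equation}\label{pathwise}
\Bigl|U_A(W+Y)-\int_AP(Y)\Bigr|\le\eps\,\EE_B(Y)+X(W).
\end{equation}
\end{lemma}

\begin{proof}
A block is a union of at most $C|B|$ unit squares with bounded overlap. After partitioning $A$, we may assume that $B$ is a unit square. In multi-index notation,
\[
\wick{P(W_\delta+Y_\delta)}=\sum_\alpha\frac1{\alpha!}\,\partial^\alpha P(Y_\delta)\,\wick{W_\delta^\alpha}.
\]
Fix $\alpha\ne0$, and put $F=1_A\wick{W_\delta^\alpha}$ and $v=\partial^\alpha P(Y_\delta)$. Let $E_j$ denote averaging over the dyadic subsquares of $B$ of side $2^{-j}$, with $E_{-1}=0$.

The kernel of $(1-\Delta)^{-1}$ lies in $L^q(\R^2)$ for all $1\le q<\infty$, and mollifying does not increase these norms. By Wick's formula and H\"older's inequality, the average of $F$ over a square of area $4^{-j}$ has second moment at most $C_q4^{j/q}$. Moments on a fixed Wiener chaos are equivalent, so its moment of order $2q$ is at most $C_q4^j$. Summing over the squares gives $\E\|E_jF\|_\infty^{2q}\le C_q16^j$. With $\beta=n^{-2}$, it follows that
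\[
R_\delta=\sup_{j\ge0}2^{-\beta j}\|E_jF\|_\infty
\]
has moments of all orders, uniformly in $\delta$ and $A$.

Poincar\'e's inequality gives, with norms taken on $B$,
\[
\|E_jv-E_{j-1}v\|_{L^1}\le C\min\bigl(\|v\|_{L^1},\,2^{-j}\|v\|_{W^{1,1}}\bigr).
\]
Therefore
\[
\Bigl|\int_BFv\Bigr|=\Bigl|\sum_{j\ge0}\int_B(E_jF)(E_jv-E_{j-1}v)\Bigr|
\le CR_\delta\|v\|_{L^1}^{1-2\beta}\|v\|_{W^{1,1}}^{2\beta}.
\]
Put $a=1+\EE_B(Y_\delta)$. As $v$ has degree at most $n-1$ in $Y_\delta$, we have $\|v\|_{L^1}\le Ca^{(n-1)/n}$. The embedding of $H^1(B)$ in $L^{2n}(B)$ gives $\|v\|_{W^{1,1}}\le Ca^{(n-1)/2}$. Hence
\[
\Bigl|\int_BFv\Bigr|\le CR_\delta\,a^{1-\beta}\le\eps a+C_\eps R_\delta^{1/\beta}.
\]
Sum over $\alpha\neq0$, after decreasing $\eps$. Let $\delta\to0$ along a sequence for which the approximations of $U_A$ converge $\mu_0$-a.e. They then converge at $W+Y$, which is a.c. Also $Y_\delta\to Y$ in $H^1$ and in $L^n$. Take for $X$ the lower limit of the terms depending only on $W$, and use Fatou's lemma.
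\end{proof}

Together with \eqref{P}, the lemma gives, for every $t>0$ and $A\subset B$,
\begin{align}
\E|U_A(W+Y)|&\le C\bigl(\E\EE_B(Y)+|B|\bigr),\label{upper}\\
c_t\,\E\EE_B(Y)&\le\E U_B(W+Y)+t\,\E\|Y\|_B^2+C_t|B|.\label{lower}
\end{align}
It also bounds the negative part $U_B^-$ by $t\|Y\|^2+C|B|+X$. By Lemma \ref{transport},
\begin{equation}\label{nelson}
t\,\rho(U_B^-)\le H(\rho)+C_t|B|,\qquad\text{and hence}\qquad
\log\mu_0\bigl(e^{tU_B^-}\bigr)\le C_t|B| .
\end{equation}
For the second bound, take $\rho$ proportional to $\exp(\min(tU_B^-,k))\mu_0$ in the first and let $k\to\infty$.

\begin{lemma}\label{BL}
Let $\rho$ be a.c. For every square $K$,
\begin{equation}\label{capineq}
\int_{\R^2}H_{K+x}(\rho)\,dx\le\capa(K)\,H(\rho).
\end{equation}
For the frames $A_r=\la_{r+1}\setminus\la_r^\circ$,
\begin{equation}\label{frames}
\sum_{r=1}^\infty H_{A_r}(\rho)\le C\,H(\rho).
\end{equation}
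\end{lemma}

\begin{proof}
We use the entropy form of the Gaussian Brascamp--Lieb inequality; see \cite{CC}. If $Q_i$ are orthogonal projections of $\HH$, $c_i\ge0$ and $\sum_ic_iQ_i\le\mathrm{Id}$, then $\sum_ic_iH_i\le H(\rho)$, where $H_i$ is the entropy of $\rho$ relative to $\mu_0$ on $\sigma(\langle\phi,Q_iu\rangle:u\in\HH)$. We recall the reason. By monotone approximation it suffices to work in finite dimension. There the entropy of a density $F$ is the time integral of the Fisher information $\int|\nabla F|^2/F$ along the Ornstein--Uhlenbeck semigroup. This semigroup commutes with taking marginals, and the Fisher information of the $i$-th marginal is at most $\int|Q_i\nabla F|^2/F$ by the Cauchy--Schwarz inequality.

If $\chi\in C_c^\infty$ equals $1$ near a compact set $K$, then $(1-\chi)u\in\HH_{K^c}$, so $\|Q_Ku\|\le\|\chi u\|$. For the frames we can take cutoffs with bounded overlap and uniformly bounded $C^1$ norms. This proves \eqref{frames}.

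For \eqref{capineq}, let $\chi_x=\chi(\cdot-x)$. In the expansion of $\delta^2\sum_{x\in y+\delta\Z^2}\|\chi_xu\|^2$, the coefficients are Riemann sums for $\int\chi^2$, $\int\chi\nabla\chi=0$ and $\int|\nabla\chi|^2$. They converge uniformly as $\delta\to0$. Thus, uniformly in $y$,
\[
\delta^2\sum_{x\in y+\delta\Z^2}H_{K+x}(\rho)\le\bigl(\|\chi\|^2+o(1)\bigr)H(\rho).
\]
The function $x\mapsto H_{K+x}(\rho)$ is lower semicontinuous. Average over $y\in[0,\delta)^2$, let $\delta\to0$, and optimize $\chi$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thermo}.}

1. Apply \eqref{capineq} to $\rho=\mu_{\la_L}$. The integrand equals $H_K(\mu)$ whenever $K+x\subset\la_L$. Hence
\[
\liminf_L\frac{H_{\la_L}(\mu)}{|\la_L|}\ge\sup_K\frac{H_K(\mu)}{\capa(K)}\ge\limsup_L\frac{H_{\la_L}(\mu)}{|\la_L|}.
\]
If $s(\mu)<\infty$, all $H_K(\mu)$ are finite. By \eqref{nelson}, $e(\mu)$ is then defined and $\mu(U_{\la_L})=|\la_L|e(\mu)$.

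2. Convexity is clear, and \eqref{nelson} gives $f\ge s/2-C$. Consider any sequence of states, invariant or not, along which $H_K$ is bounded for each square $K$. The densities on each $\Sigma_K$ are uniformly integrable. By the Dunford--Pettis theorem and a diagonal argument, a subsequence converges locally to a state. Along it $H_K$ is lower semicontinuous. So is the expectation of $U=U_{\la_{1/2}}$, because $U^-$ is uniformly integrable. Indeed,
\[
t\,\rho\bigl(U^-1_{\{U^->k\}}\bigr)\le H_{\la_{1/2}}(\rho)+\log\mu_0\bigl(\exp(tU^-1_{\{U^->k\}})\bigr),
\]
and for each $t$ the last term tends to $0$ as $k\to\infty$. With the supremum formula for $s$, this proves item 2.

3. Let $g$ be $\Sigma_{\la_R}$-measurable, with $R$ an integer. If $f(\mu)<\infty$, the entropy inequality gives
\[
\log Z_L(g)\ge|\la_L|\bigl(\mu(g)-e(\mu)\bigr)-H_{\la_{L+R}}(\mu).
\]
Thus $\liminf_L|\la_L|^{-1}\log Z_L(g)\ge\mu(g)-f(\mu)$.

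For the converse, let $\rho^L=Z_L(g)^{-1}e^{G_L-U_{\la_L}}\mu_0$. Then
\begin{equation}\label{finiteVP}
\rho^L(G_L)-\rho^L(U_{\la_L})-H(\rho^L)=\log Z_L(g)\ge-C_gL^2 .
\end{equation}
By \eqref{nelson}, $H(\rho^L)$ and $|\rho^L(U_{\la_L})|$ are at most $C_gL^2$. By \eqref{lower}, so is $\E\EE_{\la_L}(Y)$ for a good representation. Define
\[
\bar\rho^L(F)=\frac1{|\la_{L-1}|}\int_{\la_{L-1}}\rho^L(F\circ\tau_x)\,dx .
\]
Then $\bar\rho^L(g)=\rho^L(G_L)/|\la_L|+o(1)$. Convexity and \eqref{capineq} give
\[
H_K(\bar\rho^L)\le\capa(K)\,H(\rho^L)/|\la_{L-1}| .
\]
Writing $1_{\la_{1/2}}*1_{\la_{L-1}}$ as an integral in two ways, we obtain
\[
|\la_{L-1}|\,\bar\rho^L(U_{\la_{1/2}})=\int_{\la_{1/2}}\rho^L(U_{\la_{L-1}+y})\,dy
\le\rho^L(U_{\la_L})+\eps C_gL^2+C_\eps L .
\]
The inequality is \eqref{pathwise} with $A=\la_L\setminus(\la_{L-1}+y)$ and $B=\la_L\setminus\la_{L-2}^\circ$.

Choose a subsequence which realizes $\limsup|\la_L|^{-1}\log Z_L(g)$, along which each term of \eqref{finiteVP} converges after division by $|\la_L|$, and along which $\bar\rho^L$ converges locally. The limit $\mu$ is translation invariant. By the semicontinuity in step 2 and by item 1,
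\[
s(\mu)\le\lim\frac{H(\rho^L)}{|\la_L|},\qquad e(\mu)\le\lim\frac{\rho^L(U_{\la_L})}{|\la_L|}.
\]
So $\mu(g)-f(\mu)\ge\limsup_L|\la_L|^{-1}\log Z_L(g)$.\qed

\medskip\noindent{\bf Proof of Theorem \ref{second}.}
Assume $f(\mu)<\infty$. By item 1 of Lemma \ref{deficit},
\begin{equation}\label{dupper}
d_{\la_L}(\mu)\le H_{\la_L}(\mu|\lambda_L)=H_{\la_L}(\mu)+\mu(U_{\la_L})+\log Z_L .
\end{equation}
The right side is $|\la_L|(f(\mu)+p+o(1))$. The square $\la_L$ contains $(1-o(1))|\la_L|/|\la|$ translates of $\la$ with disjoint interiors, all with deficit $d_\la(\mu)$. Apply item 3 of Lemma \ref{deficit}. Existence follows because the maximum in Theorem \ref{thermo} is attained.\qed

\section{First part of the variational principle}

\subsection{Results}

Our main result is the following.

\begin{theorem}\label{main}
Let $P$ satisfy \eqref{P} and let $\nu$ be any Gibbs state. For every $\mu\in\minv$, the relative entropy density exists and
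\begin{equation}\label{formula}
h(\mu|\nu)=f(\mu)+p .
\end{equation}
Moreover, the following statements are equivalent.
\begin{enumerate}
\item $\mu$ is a Gibbs state.
\item $\mu$ satisfies the variational equality $f(\mu)=-p$.
\item $h(\mu|\nu)=0$.
\end{enumerate}
In particular, the variational principle holds for $\nu$.
\end{theorem}

It rests on a comparison of the relative entropy with the deficit in finite volume.

\begin{theorem}\label{sandwich}
There is a constant $C_0$, depending only on $P$, with the following property. Let $L\ge1$ and $M\ge3$, and let $\nu$ be Gibbs in $\la_{L+M}$. Then every state $\rho$ satisfies
\begin{equation}\label{sand}
d_{\la_L}(\rho)\le H_{\la_L}(\rho|\nu)\le\Bigl(1+\frac{C_0}M\Bigr)d_{\la_{L+M}}(\rho)+C_0\frac{(L+M)^2}M .
\end{equation}
\end{theorem}

\begin{corollary}\label{harnack}
\begin{enumerate}
\item Let $\nu,\nu'$ be Gibbs in $\la_{L+M}$, $M\geq3$, and put $q=1+C_0/M$. For every $\Sigma_{\la_L}$-measurable $F\ge0$,
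\begin{equation}\label{harn}
\nu'(F)^q\le e^{C_0(L+M)^2/M}\,\nu(F^q).
\end{equation}
\item Any two Gibbs states satisfy $H_{\la_L}(\nu'|\nu)\le CL$.
\item For every $1\le t<\infty$, every Gibbs state satisfies
\[
\bigl\|d\nu_{\la_L}/d\mu_0\bigr\|_{L^t(\mu_0)}\le e^{C_tL^2}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
In Theorem \ref{sandwich} and in \eqref{harn}, the boundary laws on $\partial\la_{L+M}$ are arbitrary absolutely continuous laws. Inequality \eqref{harn} has the form of Wang's Harnack inequality for diffusion semigroups \cite{W}, with the distance to the boundary in the role of time.
\end{remark}

\subsection{Proofs}

The first lemma replaces the boundary law of a field, at a cost which is located in a frame.

\begin{lemma}\label{replace}
Let $r\ge1$ be an integer, $D=\la_{r+1}$ and $A=D\setminus\la_r^\circ$. Let $\rho,\sigma$ have finite entropy, with representations $(W,Y)$ and $(W',Y')$. Suppose that $\rho(|U_D|)<\infty$ and
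\[
a:=|A|+\E\EE_A(Y)+\E\EE_A(Y')<\infty .
\]
Then there is an a.c.\ measure $\rho'$, equal to $\rho$ on $\Sigma_{\la_r}$ and to $\sigma$ on $\Sigma_{\partial D}$, such that $\rho'(|U_D|)<\infty$ and
\begin{align}
\rho'(U_D)&\le\rho(U_D)+Ca,\label{repU}\\
S_D(\rho')&\le S_D(\rho)+H_A(\rho)-H_{\partial D}(\rho)+Ca.\label{repS}
\end{align}
\end{lemma}

\begin{proof}
Decompose all fields with respect to $D$, and put $\phi=W+Y$. Glue the two representations along their Gaussian components. This gives a triple $(\tilde W,\tilde Y,\tilde Y')$ in which $(\tilde W,\tilde Y)$ is a copy of $(W,Y)$ and $(\tilde W,\tilde Y')$ is a copy of $(W',Y')$. Realize this triple so that
\[
(\tilde W+\tilde Y)^\partial=\phi^\partial
\]
and so that it is conditionally independent of $(W,Y)$ given $\phi^\partial$. Let $\GG$ be the $\sigma$-field it generates. The conditional law of $\phi$ given $\GG$ is its conditional law given $\phi^\partial$.

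Take a smooth $\theta:\R^2\to[0,1]$ which vanishes near $\la_r$, equals $1$ outside a compact subset of $D^\circ$, and has $|\nabla\theta|\le C$. Define
\[
V=\theta\,(\tilde Y'-\tilde Y),\qquad\phi'=\phi+V,
\]
and let $\rho'$ be the law of $\phi'$. Multiplication by $1-\theta$ maps $\HH$ into $\HH_{D^\circ}$, so $(\phi')^\partial=(\tilde W+\tilde Y')^\partial$. This variable is $\GG$-measurable and has the boundary law of $\sigma$. Given $\GG$, the joint law of the other two components is a Cameron--Martin shift of an absolutely continuous law. Hence $\rho'$ is a.c. It equals $\rho$ on $\Sigma_{\la_r}$ because $V$ vanishes near $\la_r$.

For the same reason, $U_D(\phi')-U_D(\phi)=U_A(\phi')-U_A(\phi)$. We have $\phi'=W+(Y+V)$ and $\E\EE_A(Y+V)\le Ca$. So \eqref{upper} gives integrability and \eqref{repU}.

Let $\kappa$ be the conditional law of $\phi^{\ins}$ given $\GG$, and let $v=V^{\ins}$. By the Cameron--Martin formula, the shift of $\kappa$ by $v$ has entropy
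\[
H(\kappa|\mu_0^{\ins})+\kappa(\langle\cdot,v\rangle)+\tfrac12\|v\|^2
\]
relative to $\mu_0^{\ins}$. For $u\in\HH_{\la_r^\circ}$ we have $\langle v,u\rangle=\langle V,u\rangle=0$. Thus $v$ belongs to $\HH'=\HH_{D^\circ}\ominus\HH_{\la_r^\circ}$. Let $H'(\kappa)$ be the entropy of $\kappa$ relative to $\mu_0^{\ins}$ on the coordinates in $\HH'$. The entropy inequality gives
\[
\kappa(\langle\cdot,v\rangle)\le H'(\kappa)+\tfrac12\|v\|^2 .
\]
Since $Q_A\HH=Q_{\partial D}\HH\oplus\HH'$, the chain rule gives $\E H'(\kappa)=H_A(\rho)-H_{\partial D}(\rho)$. Finally, $\E\|v\|^2\le\E\|V\|_D^2\le Ca$ and $S_D(\rho')\le S_D(\phi'|\GG)$. This proves \eqref{repS}.
\end{proof}

Next we bound entropy and energy in terms of the deficit alone. This is where $n>2$ is essential.

\begin{proposition}\label{interior}
Every state $\rho$ satisfies, for all $L\ge1$,
\[
H_{\la_L}(\rho)+\rho(|U_{\la_L}|)\le C\bigl(L^2+d_{\la_{L+2}}(\rho)\bigr).
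\]
\end{proposition}

\begin{proof}
Put $\la=\la_{L+2}$ and $d=d_\la(\rho)$. We may assume that $d<\infty$ and $\rho=\rho_\la$.

\emph{Step 1: reduction to finite entropy and energy.} Let $\psi$ be as in \eqref{psi}, and let $\rho^k$ be $\rho$ conditioned on $\{\psi\le k\}$. This event belongs to $\Sigma_{\partial\la}$. Hence $d_\la(\rho^k)\to d$, and the function $\psi^k$ associated with $\rho^k$ by \eqref{psi} is bounded. Therefore
\[
H(\rho^k|\lambda_{L+2})=d_\la(\rho^k)+\rho^k\bigl(\log(Z_{L+2}\psi^k)\bigr)<\infty .
\]
As $\lambda_{L+2}(e^{|U_\la|/2})<\infty$, the entropy inequality gives $\rho^k(|U_\la|)<\infty$, and then $H(\rho^k)<\infty$. The claimed bound passes from $\rho^k$ to $\rho$ by lower semicontinuity and monotone convergence.

So assume that $H(\rho)$ and $\rho(|U_\la|)$ are finite. Take a good representation, and put
\[
\phi=W+Y,\qquad m(r)=\E\EE_{\la_r}(Y).
\]
By \eqref{lower}, $m(L+2)<\infty$.

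\emph{Step 2: a Caccioppoli inequality.} Let $L\le r<r'\le L+2$ be real, and decompose fields with respect to $D=\la_{r'}$. Take a smooth $\theta:\R^2\to[0,1]$ which vanishes near $\la_r$, equals $1$ outside a compact subset of $D^\circ$, and has $|\nabla\theta|\le C/(r'-r)$. Obtain $\hat W$ from $W$ by replacing $W^{\ins}$ with a copy independent of $(W,Y)$, and put
\[
\hat\phi=\hat W+\theta Y .
\]
The boundary and outer components of $\hat\phi$ are those of $\phi$. Given $(W,Y)$, its inner component has the law $\mu_0^{\ins}$ shifted by $(\theta Y)^{\ins}$. Hence $\hat\phi$ is a.c., and $S_D(\hat\phi|W,Y)=\frac12\E\|(\theta Y)^{\ins}\|^2$.

Write $S=S_D(\phi|\phi^\partial,\phi^{\out})$. By Lemma \ref{deficit},
\[
d_D(\phi|\phi^\partial,\phi^{\out})\le d\le d+d_D(\hat\phi|W,Y).
\]
Insert \eqref{gibbsid} on both sides; the energies are integrable by \eqref{upper}. The partition functions cancel, leaving
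\begin{equation}\label{compare}
S+\E U_D(\phi)\le d+\tfrac12\E\|(\theta Y)^{\ins}\|^2+\E U_D(\hat\phi).
\end{equation}
The functions $\theta Y$ and $Y$ differ only in their inner components, and they coincide outside $D$. Thus
\[
\|(\theta Y)^{\ins}\|^2-\|Y^{\ins}\|^2=\|\theta Y\|_D^2-\|Y\|_D^2 .
\]
Combining this with \eqref{localT} and \eqref{compare}, we get
\[
\tfrac12\E\|Y\|_D^2+\E U_D(\phi)\le d+\tfrac12+\tfrac12\E\|\theta Y\|_D^2+\E U_D(\hat\phi).
\]
Use \eqref{lower} on the left and \eqref{upper} on the right. This gives
\[
m(r')\le C\bigl(\E\EE_D(\theta Y)+L^2+d\bigr).
\]
Since $n\ge4$, we have $(r'-r)^{-2}|Y|^2\le1+|Y|^n+(r'-r)^{-4}$. Consequently, for some constant $C_1>1$,
\[
m(r')\le C_1\bigl(m(r')-m(r)+(r'-r)^{-4}L^2+d\bigr).
\]

\emph{Step 3: iteration.} We use the hole-filling argument and the iteration of \cite{GG}. With $\vartheta=1-1/C_1$, the last inequality reads
\[
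m(r)\le\vartheta\,m(r')+(r'-r)^{-4}L^2+d .
\]
Choose $b\in(0,1)$ with $\vartheta b^{-4}<1$, and iterate along $r_k=L+2-b^k$, $k\ge0$. The remainder $\vartheta^km(r_k)$ tends to zero because $m(L+2)<\infty$. We obtain
\[
m(L+1)\le\sum_{k\ge0}\vartheta^k\bigl((1-b)^{-4}b^{-4k}L^2+d\bigr)\le C(L^2+d).
\]
By \eqref{upper}, this bounds $\rho(|U_{\la_L}|)$ as claimed.

\emph{Step 4: the entropy.} Take $r=L$ and $D=\la_{L+1}$ in \eqref{compare}. Step 3 and \eqref{upper} give $S_D(\rho)\le S\le C(L^2+d)$. Apply Lemma \ref{replace} with $\sigma=\mu_0$ and $Y'=0$. The resulting measure has $H_{\partial D}(\rho')=0$. Also $H_A(\rho)-H_{\partial D}(\rho)\le S_D(\rho)$, because $A\subset D$. Hence
\[
H_{\la_L}(\rho)\le H_D(\rho')=S_D(\rho')\le2S_D(\rho)+C\bigl(L+m(L+1)\bigr)\le C(L^2+d).\qedhere
\]
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{sandwich}.}
The lower bound is item 1 of Lemma \ref{deficit}. For the upper bound, assume that $d=d_{\la_{L+M}}(\rho)$ is finite, and put $R=L+M-2$.

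Replace $\rho$ and $\nu$ by $\rho_{\la_R}$ and $\nu_{\la_R}$. By Proposition \ref{interior}, their entropies and their expectations of $|U_{\la_R}|$ are at most $C(R^2+d)$. Take good representations $(W,Y)$ and $(W',Y')$. By \eqref{lower},
\[
\E\EE_{\la_R}(Y)+\E\EE_{\la_R}(Y')\le C(R^2+d).
\]
For $r=L,\dots,R-1$, put
\[
b_r=|A_r|+\E\EE_{A_r}(Y)+\E\EE_{A_r}(Y')+H_{A_r}(\rho)+H_{A_r}(\nu).
\]
By \eqref{frames}, these $M-2$ numbers have sum at most $C(R^2+d)$. Fix $r$ with $b_r\le C(R^2+d)/M$, and let $D=\la_{r+1}$. For a measure $\sigma$, abbreviate
\[
F(\sigma)=S_D(\sigma)+\sigma(U_D),\qquad\pi(\sigma)=\sigma\bigl(\log Z_D(\phi^\partial)\bigr).
\]
For the four measures below, these quantities are finite and $d_D=F+\pi$, by \eqref{gibbsid}. The term $\pi$ depends only on the boundary law.

We now exchange the boundary laws, using Lemma \ref{replace} twice. Let $\rho'$ agree with $\rho$ on $\Sigma_{\la_r}$ and with $\nu$ on $\Sigma_{\partial D}$. Let $\nu'$ agree with $\nu$ on $\Sigma_{\la_r}$ and with $\rho$ on $\Sigma_{\partial D}$. Then
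\begin{align*}
H_{\la_L}(\rho|\nu)\le H_D(\rho'|\nu)=d_D(\rho')&\le F(\rho)+\pi(\nu)+Cb_r,\\
0\le d_D(\nu')&\le F(\nu)+\pi(\rho)+Cb_r .
\end{align*}
Adding the two lines gives
\[
H_{\la_L}(\rho|\nu)\le d_D(\rho)+d_D(\nu)+2Cb_r .
\]
Here $d_D(\nu)=0$, and $d_D(\rho)\le d$ by Lemma \ref{deficit}. This is \eqref{sand}.\qed

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
We first show that
\begin{equation}\label{dlimit}
\lim_{L\to\infty}\frac{d_{\la_L}(\mu)}{|\la_L|}=f(\mu)+p .
\end{equation}
If $f(\mu)=\infty$, then $s(\mu)=\infty$ or $e(\mu)=\infty$, and \eqref{dlimit} follows from Proposition \ref{interior}. Suppose that $f(\mu)<\infty$. The upper bound is \eqref{dupper}.

For the lower bound, fix $M\ge3$ and $t\ge1$, and let $B=\la_{L+M}\setminus\la_L^\circ$. The density of $\lambda_{L+M}$ on $\Sigma_{\la_L}$ is $Z_{L+M}^{-1}e^{-U_{\la_L}}w$, where $w=\mu_0(e^{-U_B}|\Sigma_{\la_L})$. The entropy inequality, Jensen's inequality and \eqref{nelson} give
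\[
t\,\mu(\log w)\le H_{\la_L}(\mu)+\log\mu_0(w^t)\le H_{\la_L}(\mu)+C_t|B| .
\]
It follows that
\[
H_{\la_L}(\mu|\lambda_{L+M})\ge\Bigl(1-\frac1t\Bigr)H_{\la_L}(\mu)+\mu(U_{\la_L})+\log Z_{L+M}-C_t|B| .
\]
Apply Theorem \ref{sandwich} with $\lambda_{L+M}$ in place of $\nu$, and let $L\to\infty$:
\[
\Bigl(1+\frac{C_0}M\Bigr)\liminf_L\frac{d_{\la_L}(\mu)}{|\la_L|}+\frac{C_0}{4M}\ge f(\mu)+p-\frac{s(\mu)}t .
\]
Letting $t,M\to\infty$ proves \eqref{dlimit}.

Now take $\rho=\mu$ and the Gibbs state $\nu$ in \eqref{sand}. Divide by $|\la_L|$, let $L\to\infty$ and then $M\to\infty$. This gives the existence of $h(\mu|\nu)$ and \eqref{formula}, so statements 2 and 3 are equivalent. Statement 2 implies statement 1 by Theorem \ref{second}. If $\mu$ is a Gibbs state, all its deficits vanish, and \eqref{dlimit} gives statement 2.\qed

\medskip\noindent{\bf Proof of Corollary \ref{harnack}.}

1. By approximation we may assume that $\log F$ is bounded. Put $\rho=F\,\nu'_{\la_{L+M}}/\nu'(F)$. Then
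\[
d_{\la_{L+M}}(\rho)\le H_{\la_{L+M}}(\rho|\nu')=\rho(\log F)-\log\nu'(F),
\]
while $H_{\la_L}(\rho|\nu)\ge q\rho(\log F)-\log\nu(F^q)$. Insert both in \eqref{sand}.

2. Take $\rho=\nu'$ and $M=3L$ in \eqref{sand}.

3. Compare $\nu$ with $\lambda_{L+M}$ by \eqref{harn}, and then use H\"older's inequality and \eqref{nelson}. For $\Sigma_{\la_L}$-measurable $F\ge0$ this gives
\[
\nu(F)\le e^{C_ML^2}\lambda_{L+M}(F^q)^{1/q}\le e^{C'_ML^2}\|F\|_{L^{q^2}(\mu_0)} .
\]
The exponent conjugate to $q^2$ exceeds $t$ when $M$ is large.\qed

\section{Applications and examples}

\subsection{Large deviations}

Let $g=(g_1,\dots,g_k)$ be bounded local functions and $X_L=|\la_L|^{-1}\int_{\la_L}g\circ\tau_x\,dx$.

\begin{theorem}\label{LDP}
Under every Gibbs state $\nu$, the averages $X_L$ satisfy a large deviation principle with speed $|\la_L|$ and rate function
\[
I(a)=\inf\{f(\mu)+p:\ \mu\in\minv,\ \mu(g)=a\}.
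\]
Moreover, $I(a)=0$ if and only if $a=\mu(g)$ for a translation invariant Gibbs state $\mu$.
\end{theorem}

\begin{proof}
By Theorem \ref{thermo}, $I$ is convex and lower semicontinuous, and the infimum is attained when finite. The description of its zeros then follows from Theorem \ref{main}.

To obtain a large deviation principle we follow the superadditivity method of \cite{L}. Let $g$ be $\Sigma_{\la_R}$-measurable, with $R$ an integer. Fix $a,a'\in\R^k$, $\delta>0$, $M\ge3$ and an integer $\ell$. Pack $\la_L$, up to area $o(L^2)$, with an even number of translates of $\la_{\ell+R+M}$ having disjoint interiors. In half of them impose the translate of the event $E=\{|X_\ell-a|<\delta\}$, and in the others that of $E'=\{|X_\ell-a'|<\delta\}$. If $\ell$ is large and then $L$ is large, these events together imply $|X_L-\frac{a+a'}2|<2\delta$.

After conditioning on events in the other squares, $\nu$ is still Gibbs in a given square. We can therefore compare it there with the corresponding translate of $\nu$ by \eqref{harn}. Doing so for one square after another gives
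\[
\liminf_L\frac{\log\nu\bigl(|X_L-\frac{a+a'}2|<2\delta\bigr)}{|\la_L|}
\ge q\,\frac{\log\nu(E)+\log\nu(E')}{2|\la_{\ell+R+M}|}-\frac{C_0}{4M}.
\]
Take $a=a'$ and the upper limit in $\ell$, then let $M\to\infty$ and $\delta\to0$. This shows that
\[
J(a)=-\lim_{\delta\to0}\liminf_L|\la_L|^{-1}\log\nu(|X_L-a|<\delta)
\]
is unchanged when $\liminf$ is replaced by $\limsup$. As the $X_L$ are bounded, they satisfy a large deviation principle with the lower semicontinuous rate $J$ \cite[Theorem 4.1.11]{DZ}. The same inequality for general $a,a'$ shows that $J$ is midpoint convex, hence convex.

It remains to identify $J$. Fix $u\in\R^k$ and put $G=|\la_L|\,u\cdot X_L$, $\lambda=\lambda_{L+R+M}$ and $c_L=C_0(L+R+M)^2/M$. By \eqref{harn},
\[
e^{-c_L}\lambda(e^{G/q})^q\le\nu(e^G)\le e^{c_L}\lambda(e^{qG})^{1/q}.
\]
By Theorem \ref{thermo}, $|\la_L|^{-1}\log\lambda(e^{tG})\to p(tu\cdot g)-p$, and this limit is Lipschitz in $t$. Letting $L\to\infty$ and then $M\to\infty$, we find
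\[
\lim_L|\la_L|^{-1}\log\nu(e^G)=p(u\cdot g)-p=\sup_a\bigl(u\cdot a-I(a)\bigr).
\]
By Varadhan's lemma, $J$ and $I$ have the same Legendre transform. Both are convex and lower semicontinuous, so $J=I$.
\end{proof}

\subsection{Derivatives of the pressure}

Let $Q$ be a polynomial of degree less than $n$. Denote by $p_t$ the pressure of $P-tQ$, which is finite and convex in $t$, and put $O=\int_{\la_{1/2}}\wick{Q(\phi)}$.

\begin{proposition}\label{tangent}
The right and left derivatives of $p_t$ at $t=0$ are the maximum and the minimum of $\mu(O)$ over the translation invariant Gibbs states of $P$.
\end{proposition}

\begin{proof}
Let $\mu^t$ be any translation invariant Gibbs state of $P-tQ$. By Corollary \ref{harnack}, the local densities of these states are bounded in $L^2(\mu_0)$, uniformly for $|t|\le1$. So $\mu^t(O)$ is bounded. Theorem \ref{main} gives $f(\mu^t)-t\mu^t(O)=-p_t$, and the variational formula then yields
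\[
t\mu^0(O)\le p_t-p\le t\mu^t(O).
\]
Let $t\downarrow0$. By Theorem \ref{thermo}, a subsequence of $\mu^t$ converges locally to a state $\mu\in\minv$ with $f(\mu)\le-p$, which is therefore a Gibbs state. The $L^2$ bound gives $\mu^t(O)\to\mu(O)$. Since $\mu^0$ was arbitrary, the right derivative is the stated maximum. For the left derivative, replace $Q$ by $-Q$.
\end{proof}

For example, let $N=1$, $P(z)=\lambda z^4-bz$ with $\lambda>0$, and $Q(z)=z$. For $b\ne0$ the pressure is analytic in $b$ \cite{SG}, so all translation invariant solutions of the DLR equations have the same magnetization. For $b=0$ and large $\lambda$ there is a spontaneous magnetization \cite{GJS}, and hence more than one translation invariant Gibbs state. The relative entropy of any two of them grows at most like the perimeter.

\subsection{The Gaussian field}

Theorem \ref{main} fails without superquadratic growth. Take $N=1$ and $P=0$, and let $u(x)=e^{x_1}$, so that $(1-\Delta)u=0$. Let $\nu$ be the free field shifted by $u$. If $\chi\in C_c^\infty$ equals $1$ near a square $\la$, then $(\chi u)^{\ins}=0$. Hence $\nu$ is a Gibbs state. However,
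\[
H_\la(\mu_0|\nu)=\tfrac12\|Q_\la(\chi u)\|^2\ge\tfrac12\|u\|_\la^2 .
\]
Thus $h(\mu_0|\nu)=\infty$, although $f(\mu_0)+p=0$. In this case some restriction on the growth of $\nu$ is needed for \eqref{formula}.

\begin{thebibliography}{99}

\bibitem{BG1} N.~Barashkov and M.~Gubinelli (2020). A variational method for $\Phi^4_3$. {\em Duke Math. J.} {\bf 169}:3339--3415.

\bibitem{BG2} N.~Barashkov and M.~Gubinelli (2023). On the variational method for Euclidean quantum fields in infinite volume. {\em Probab. Math. Phys.} {\bf 4}:761--801.

\bibitem{Bo} V.I.~Bogachev (1998). {\em Gaussian Measures}. American Mathematical Society, Providence.

\bibitem{CC} E.A.~Carlen and D.~Cordero-Erausquin (2009). Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. {\em Geom. Funct. Anal.} {\bf 19}:373--405.

\bibitem{DZ} A.~Dembo and O.~Zeitouni (1998). {\em Large Deviations Techniques and Applications}, second edition. Springer, New York.

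\bibitem{D} R.L.~Dobrushin (1968). Gibbsian random fields for lattice systems with pairwise interactions. {\em Funct. Anal. Appl.} {\bf 2}:292--301.

\bibitem{FS} J.~Fr\"ohlich and B.~Simon (1977). Pure states for general $P(\phi)_2$ theories: construction, regularity and variational equality. {\em Ann. of Math.} {\bf 105}:493--526.

\bibitem{G} H.-O.~Georgii (1988). {\em Gibbs Measures and Phase Transitions}. De Gruyter, Berlin.

\bibitem{GG} M.~Giaquinta and E.~Giusti (1982). On the regularity of the minima of variational integrals. {\em Acta Math.} {\bf 148}:31--46.

\bibitem{Gi} R.~Gielerak (1985). Vacuum energy density in $P(\phi)_2$ theories. Independence of (nonclassical) boundary conditions. JINR preprint E2-85-61, Dubna.

\bibitem{GJS} J.~Glimm, A.~Jaffe and T.~Spencer (1975). Phase transitions for $\phi^4_2$ quantum fields. {\em Comm. Math. Phys.} {\bf 45}:203--216.

\bibitem{Gu} F.~Guerra (1972). Uniqueness of the vacuum energy density and van Hove phenomenon in the infinite-volume limit for two-dimensional self-coupled Bose fields. {\em Phys. Rev. Lett.} {\bf 28}:1213--1215.

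\bibitem{GRS1} F.~Guerra, L.~Rosen and B.~Simon (1975). The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics. {\em Ann. of Math.} {\bf 101}:111--259.

\bibitem{GRS2} F.~Guerra, L.~Rosen and B.~Simon (1976). Boundary conditions for the $P(\phi)_2$ Euclidean field theory. {\em Ann. Inst. H. Poincar\'e A} {\bf 25}:231--334.

\bibitem{KLR} C.~K\"ulske, A.~Le Ny and F.~Redig (2002). Variational principle for generalized Gibbsian measures. arXiv:math/0211250.

\bibitem{Ku} H.~K\"unsch (1981). Almost sure entropy and the variational principle for random fields with unbounded state space. {\em Z. Wahrsch. Verw. Gebiete} {\bf 58}:69--85.

\bibitem{LT} P.~Lammers and M.~Tassy (2019). Variational principle for weakly dependent random fields. arXiv:1907.05414.

\bibitem{L} O.E.~Lanford (1973). Entropy and equilibrium states in classical statistical mechanics. In {\em Statistical Mechanics and Mathematical Problems}, Lecture Notes in Physics {\bf 20}:1--113. Springer, Berlin.

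\bibitem{LR} O.E.~Lanford and D.~Ruelle (1969). Observables at infinity and states with short range correlations in statistical mechanics. {\em Comm. Math. Phys.} {\bf 13}:194--215.

\bibitem{LP} J.L.~Lebowitz and E.~Presutti (1976). Statistical mechanics of systems of unbounded spins. {\em Comm. Math. Phys.} {\bf 50}:195--218.

\bibitem{MW} A.~Moinat and H.~Weber (2020). Space-time localisation for the dynamic $\Phi^4_3$ model. {\em Comm. Pure Appl. Math.} {\bf 73}:2519--2555.

\bibitem{PV} C.~Panagiotis and W.~Veitch (2026). Regularity of Gibbs measures for unbounded spin systems on general graphs. arXiv:2603.26319.

\bibitem{S} B.~Simon (1974). {\em The $P(\phi)_2$ Euclidean (Quantum) Field Theory}. Princeton University Press.

\bibitem{SG} B.~Simon and R.B.~Griffiths (1973). The $(\phi^4)_2$ field theory as a classical Ising model. {\em Comm. Math. Phys.} {\bf 33}:145--164.

\bibitem{T} M.~Talagrand (1996). Transportation cost for Gaussian and other product measures. {\em Geom. Funct. Anal.} {\bf 6}:587--600.

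\bibitem{W} F.-Y.~Wang (1997). Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. {\em Probab. Theory Related Fields} {\bf 109}:417--424.

\end{thebibliography}
\end{document}
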